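# ONE-LOOP OPEN-STRING EFFECTIVE ACTION TO ALL ORDERS IN A SUPERSYMMETRIC GAUGE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the parity-even one-loop effective action of six-dimensional $N=(1,0)$ open-string vacua in constant supersymmetric gauge fields. The result is in closed form, holds to all orders in the field and in $\alpha'$, and applies to any K3 conformal field theory. It depends only on the massless spectrum. We also find the exact ultraviolet divergence for arbitrary constant commuting fields, and show that it vanishes for every supersymmetric $SU(16)$ field of the $Z_2$ orbifold. In four-dimensional $N=2$ and $N=1$ vacua, the threshold correction is the whole one-loop action of a self-dual field.

## 1 Motivations

### 1.1 Threshold corrections of open strings

Bachas and Fabre [1,2] placed a constant magnetic field in the $T^4/Z_2$ type-I vacua of [3], compactified on $T^2$. At second order in the field they found that the string oscillators cancel, leaving a Kaluza-Klein sum over the massless six-dimensional states (see also [4]). For non-abelian fields this sum is finite, provided all surfaces are cut off at the same closed-string proper time. A divergence appears at fourth order.

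The second-order term is by now understood in great generality.

- It was used to test heterotic duality in [5], and expressed through the Witten index of a general K3 in [6].
- Four-dimensional orbifolds were treated in [7], branes at angles in [8], and the Wilson-line dependence in [9].
- For any $N=1$ vacuum it is the integral of $\mathrm{Tr}\,(-1)^F J_0\,q^{L_0-3/8}$ [10].
- For abelian fields its divergence measures the Stückelberg mass [11].

Beyond second order, the amplitudes of free-field backgrounds are known as integrals of theta functions [2,12]. We know of no evaluation valid for a general K3.

### 1.2 Beyond the Maxwell term

We remove the restriction to second order and the restriction to orbifolds together. There are three results.

**(A)** In any perturbative $N=(1,0)$ open-string vacuum, the one-loop free energy of a constant supersymmetric field is given by eq. (14). The field may occupy all three planes of $R^6$ and be arbitrarily strong.

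**(B)** For any constant commuting field, the ultraviolet divergence is given by eq. (19). In particular, a four-dimensional field along one generator has a finite action at all strengths if and only if its gauge boson is massless and the field is self-dual or anti-self-dual.

**(C)** In four-dimensional $N=2$ and $N=1$ vacua, the action of a self-dual field is exactly quadratic, eqs. (23) and (24).

Several ingredients are borrowed. The use of spectral flow to obtain Riemann-type identities goes back to [13]. The proper-time integrals we meet were evaluated in [8], where the angles are internal and the answer multiplies $F^2$. Statement (C) is the string counterpart of the cancellation of non-zero modes in self-dual backgrounds [14]; for orbifolds it also follows from Riemann's identity.

## 2 One-loop computation

### 2.1 The open-string models

We work on Euclidean $R^{2d}$ times an internal superconformal theory of central charge $3n$, with $n+d=5$. The main case is $n=2$, $d=3$, and $n=3$, $d=2$ is used in section 3.3. We assume the following.

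(i) The internal theory and its boundary conditions are unitary, with discrete spectra and a unique bulk vacuum.

(ii) The branes fill $R^{2d}$. Together with the crosscap they preserve eight supercharges ($n=2$) or four ($n=3$).

(iii) Tadpoles cancel: the massless part of the sum of the boundary states and the crosscap state is zero.

The index $i$ runs over all elementary branes, and $i'$ is the orientifold image of $i$. The background is a constant field in the Cartan subalgebra, with eigenvalue $B_i^a=-B_{i'}^a$ in the plane $a=1,\dots,d$. We set $2\alpha'=1$ and write

$$f_i^a=\pi B_i^a=\tan\pi\beta_i^a ,\qquad |\beta_i^a|<\tfrac12 .$$

The string $(i,j)$ has internal boundary conditions $i$ and $j'$. It feels the fields $B_a$, and its oscillator frequencies are shifted by $\epsilon_a$, where [12]

$$B_a=B_i^a+B_j^a,\qquad \epsilon_a=\beta_i^a+\beta_j^a . \tag{1}$$

Up to the orientations of the planes, the field is supersymmetric when

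$$\sum_a\beta_i^a=0\quad\text{for all } i . \tag{2}$$

For a four-dimensional field this is self-duality, with a suitable orientation.

As in [2] we keep the even spin structures, which give the parity-even action. The torus and Klein bottle do not feel the field and vanish. The free energy is then [2,12]

$$\frac{\mathcal F}{V_{2d}}=-\frac1{16\pi}\sum_{\mathcal A,\mathcal M}\int\frac{dt}{t}\;S\,\prod_a\frac{iB_a}{2\pi}, \tag{3}$$

$$S=\theta_1'(0)\sum_{\alpha=2,3,4}s_\alpha\frac{Z_\alpha}{\theta_\alpha(0)}\prod_a\frac{\theta_\alpha(\nu_a)}{\theta_1(\nu_a)},\qquad \nu_a=\frac{i\epsilon_a t}{2}, \tag{4}$$

with $s_3=-s_2=-s_4=1$. The annulus $\mathcal A$ is summed over ordered pairs $(i,j)$ and has $\tau=it/2$. The Möbius strip $\mathcal M$ is summed over $i=j$ and has $\tau=it/2+1/2$. The functions $Z_3,Z_4,Z_2$ are the internal traces in the NS sector, the NS sector with $(-1)^F$, and the R sector. Planes with $B_a=0$ are obtained as limits.

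We cut off the transverse time at $l<\Lambda^2$, where $l=1/t$ on $\mathcal A$ and $l=1/4t$ on $\mathcal M$. In the infrared we take $t<1/\mu^2$. Terms that vanish as $\Lambda\to\infty$ and $\mu\to0$ are dropped.

Supersymmetry restricts the internal traces [13]. The NS charges $m$ of the $U(1)$ current $J$ are integers. Spectral flow by one unit, $m\to m+n$, is a symmetry, and flow by half a unit gives the R sector. Separating the free boson of $J$, and writing $q=e^{2\pi i\tau}$, we have

$$Z_3=\sum_m A_m q^{\frac{m^2}{2n}},\quad Z_4=\sum_m(-1)^mA_m q^{\frac{m^2}{2n}},\quad Z_2=\sum_mA_m q^{\frac{(m+n/2)^2}{2n}}, \tag{5}$$

with $A_{m+n}=A_m$. The functions $A_m(t)$ contain the unknown internal spectrum.

On the Möbius strip, $\Omega$ acts as $(-1)^{\rm level}$ on the free fields, times an operator on the remaining degrees of freedom. Since $\Omega$ commutes with the supercharges, this operator is the same in the NS and R sectors [10,15]. Hence (5) holds there too, with the shifted $\tau$ and different $A_m$.

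### 2.2 Method and results

**The sum over spin structures.** With $y=e^{2\pi iz}$, define

$$\phi(z)=\sum_m(-1)^mA_m\,q^{\frac{(m+n/2)^2}{2n}}\,y^{m+n/2}. \tag{6}$$

This is $\mathrm{Tr}_R\,(-1)^Fy^{J_0}q^{L_0-n/8}$, with $\Omega$ inserted on $\mathcal M$. We claim that whenever $\sum_a\nu_a=0$,

$$S=-i^{\,d-1}\Big[\phi'(0)+\phi(0)\sum_a\frac{\theta_1'(\nu_a)}{\theta_1(\nu_a)}\Big]. \tag{7}$$

To prove this, note that $\psi(z)=i\theta_1(z)$ is the series (6) with $n=1$ and $A_m=1$. Shifting $m$ by $n$ shows that $\phi$ has the same quasi-periodicity as $\psi^n$. At the half-periods $\omega_2=\frac12$, $\omega_4=-\frac\tau2$, $\omega_3=\frac{1-\tau}2$, substitution gives

$$\phi(\omega_2)=i^nZ_2,\qquad \phi(\omega_4)=q^{-n/8}Z_4,\qquad \phi(\omega_3)=i^nq^{-n/8}Z_3 .$$

The same formulae apply to $\psi$, with $n=1$ and $Z_\alpha=\theta_\alpha(0)$. Therefore

$$\frac{\phi(\omega_\alpha)}{\psi(\omega_\alpha)^n}=\frac{Z_\alpha}{\theta_\alpha(0)^n},\qquad \prod_a\frac{\psi(\omega_\alpha+\nu_a)}{\psi(\omega_\alpha)}=\prod_a\frac{\theta_\alpha(\nu_a)}{\theta_\alpha(0)} .$$

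In the second relation the factors $e^{i\pi\nu_a}$ cancel because $\sum_a\nu_a=0$. Now consider

$$R(z)=\frac{\phi(z)\prod_a\psi(z+\nu_a)}{\psi(z)\,\psi(2z)} .$$

Numerator and denominator both transform like $\psi^5$, so $R$ is elliptic. Its only poles are at $0$ and at the $\omega_\alpha$. The quasi-periodicity of $\psi$ gives $\psi(\omega_\alpha)^4/\psi'(2\omega_\alpha)=s_\alpha\theta_\alpha(0)^4/\psi'(0)$, and so

$$\mathrm{Res}_{\omega_\alpha}R=\frac{s_\alpha Z_\alpha\prod_a\theta_\alpha(\nu_a)}{2\psi'(0)\,\theta_\alpha(0)},\qquad \mathrm{Res}_0R=\frac{\partial_z\big[\phi(z)\prod_a\psi(z+\nu_a)\big]_{z=0}}{2\psi'(0)^2}.$$

The four residues add up to zero, which is (7).

**Reduction to the massless spectrum.** For $n=2$ the function $\phi$ is even, so $\phi'(0)=0$. Its value $\phi(0)$ is a Witten index and does not depend on $t$. We call it $I_{ij}$ on the annulus and $I_i$ on the Möbius strip.

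A Ramond ground-state doublet contributes $+2$ to the index and belongs to a vector multiplet. A singlet contributes $-1$ and belongs to a half-hypermultiplet. Taking the projector $(1+\Omega)/2$ into account, any even function $\Phi$ of the gauge weight obeys

$$-\frac14\Big(\sum_{ij}I_{ij}\Phi_{ij}+\sum_iI_i\Phi_{ii}\Big)=\sum_{\rm hyper}\Phi-\sum_{\rm vector}\Phi\;\equiv\;\mathrm{Str}\,\Phi . \tag{8}$$

The last two sums run over the weights of the massless six-dimensional open-string multiplets. For a supersymmetric field, (3) and (7) give

$$\frac{\mathcal F}{V_6}=\frac1{128\pi^3}\sum_{\mathcal A,\mathcal M}I\,B_1B_2B_3\int\frac{dt}t\sum_aG(\epsilon_a,t), \tag{9}$$

where $G=(i/\pi)\,\theta_1'(\nu)/\theta_1(\nu)$. The internal spectrum has disappeared, except for the index.

**The proper-time integrals.** We include their evaluation because the relative constant between the two surfaces matters; compare [8]. For $0<|\epsilon|<1$,

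$$G=\coth\frac{\pi\epsilon t}2+2\sum_{k,m\ge1}(\pm1)^{km}\Big[e^{-\pi tk(m+\epsilon)}-e^{-\pi tk(m-\epsilon)}\Big], \tag{10}$$

with the upper sign on $\mathcal A$ and the lower sign on $\mathcal M$. Both functions are odd in $\epsilon$, so take $\epsilon>0$.

A modular transformation shows that $G_{\mathcal A}=(2/t)\cot\pi\epsilon+2\epsilon$ at small $t$, up to exponentially small terms. For $\mathrm{Re}\,s>1$,

$$\int_0^\infty dt\,t^{s-1}(G_{\mathcal A}-1)=2\pi^{-s}\,\Gamma(s)\,\zeta(s)\,[\zeta(s,\epsilon)-\zeta(s,1-\epsilon)] .$$

Near $s=0$ the right-hand side equals

$$(2\epsilon-1)\Big(\frac1s+\log2-\gamma\Big)-\log\frac{\Gamma(\epsilon)}{\Gamma(1-\epsilon)}+O(s),$$

where $\gamma$ is Euler's constant. Splitting the integral at a small $t_0$ and continuing to $s=0$, we obtain

$$\int_{t_0}^{1/\mu^2}\frac{dt}t\,G_{\mathcal A}=\frac{2\cot\pi\epsilon}{t_0}+P(\epsilon)+2\epsilon\log\frac{2e^{-\gamma}}{t_0}, \tag{11}$$

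$$P(\epsilon)=\mathrm{sgn}(\epsilon)\,\log\frac{|\epsilon|}{\bar\mu^2}-\log\frac{\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)},\qquad \bar\mu^2=2e^{-\gamma}\mu^2 . \tag{12}$$

Sorting the terms of (10) by the parities of $k$ and $m$ gives

$$G_{\mathcal M}(\epsilon,t)=-G_{\mathcal A}(\epsilon,t)+2G_{\mathcal A}(\tfrac\epsilon2,2t)+2G_{\mathcal A}(\epsilon,2t)-2G_{\mathcal A}(\tfrac\epsilon2,4t).$$

We apply (11) to each term. The two copies of $P(\epsilon/2)$ cancel. So do the logarithms from rescaling the infrared cutoff, since $2\log2+2\log2-2\log4=0$. Thus

$$\int_{t_0}^{1/\mu^2}\frac{dt}t\,G_{\mathcal M}=\frac{\cot(\pi\epsilon/2)}{t_0}+P(\epsilon)+(\text{a term linear in }\epsilon). \tag{13}$$

The linear terms in (11) and (13) drop out of the sum over planes, by (2). The finite part is the same function on both surfaces, so (8) applies. We arrive at the main result:

$$\boxed{\;\frac{\mathcal F}{V_6}=\frac{\Lambda^2\,\mathcal D}{64\pi^6}-\frac1{32\pi^3}\,\mathrm{Str}\Big[B_1B_2B_3\sum_{a=1}^3\Big(\mathrm{sgn}(\epsilon_a)\log\frac{|\epsilon_a|}{\bar\mu^2}-\log\frac{\Gamma(1+\epsilon_a)}{\Gamma(1-\epsilon_a)}\Big)\Big]\;} \tag{14}$$

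Here $B_a$ and $\epsilon_a$ are the values of the weight on the Cartan elements $B^a$ and $\beta^a$. The coefficient $\mathcal D$ collects the cotangent terms, and is put in polynomial form in (20). A weight with some $B_a=0$ has an integrand proportional to $dt/t^2$, and contributes only to $\mathcal D$.

**Comparison with field theory.** A hypermultiplet contains two complex scalars and a Weyl fermion. Put $x_a=B_aT$, with $T$ the Schwinger time. Its Euler-Heisenberg free energy density is (see e.g. [16])

$$-\frac{2}{(4\pi)^3}\int\frac{dT}T\,B_1B_2B_3\,\frac{1-\prod_a\cosh x_a}{\prod_a\sinh x_a}.$$

When $\sum_ax_a=0$ the last ratio equals $\sum_a\coth x_a$. With $T=\pi t/2$ this reproduces, for weak fields, the first term of (10) in (9), including the normalization.

The logarithm in (14) therefore comes from the Landau levels of the massless states. The Gamma functions come from the excited strings. Their leading contribution is

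$$-\frac{\zeta(3)\,(2\alpha')^3}{16\pi^3}\,\mathrm{Str}\,(B_1B_2B_3)^2 .$$

### 2.3 When is the result ultraviolet finite?

We now take $n=2$ and drop condition (2).

**The transverse channel.** Let $\tilde q=e^{-4\pi l}$, $\vartheta_\alpha=\theta_\alpha(0|4il)$ and $\tilde A_\pm=(A_0\pm A_1)/\sqrt t$. Poisson resummation of (5) and (6) gives, on the annulus,

$$Z_3=\tilde A_+\vartheta_3+\tilde A_-\vartheta_2,\qquad Z_2=\tilde A_+\vartheta_3-\tilde A_-\vartheta_2,$$

$$Z_4=\tilde A_-\vartheta_3+\tilde A_+\vartheta_2,\qquad I_{ij}=\tilde A_-\vartheta_3-\tilde A_+\vartheta_2 .$$

The combinations $(Z_3\pm Z_2)/2$ are the overlaps of the internal NS-NS boundary states at even and odd left-moving fermion number.

In the even sector the lowest state is the identity. It couples to brane $i$ with a strength $g_i=g_{i'}>0$, proportional to the tension. In the odd sector unitarity gives $h\ge\frac12$, with equality for $SU(2)$ doublets. The couplings of brane $i$ to these doublets form a vector $w_i$ in a positive-definite Hilbert space. Hence, up to exponentially small relative corrections to the first limit and exponentially small corrections to the second,

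$$\tilde A_+\to g_ig_j\,\tilde q^{-1/4},\qquad \tilde A_-\to W_{ij}\equiv\langle w_{j'},w_i\rangle .$$

It follows that

$$I_{ij}=W_{ij}-2g_ig_j . \tag{15}$$

The modular transform of (4) is

$$\frac i\pi S=-\frac{2}{\pi t}\,\big[Z_3\Theta_3-Z_2\Theta_4-Z_4\Theta_2\big],\qquad \Theta_\alpha=\frac{\theta_1'(0)}{\theta_\alpha(0)}\prod_a\frac{\theta_\alpha(\epsilon_a)}{\theta_1(\epsilon_a)},$$

with all theta functions at modulus $2il$. For large $l$,

$$\Theta_{3,4}\simeq\frac{\pi\tilde q^{-1/4}}{4\prod_a\sin\pi\epsilon_a}\Big[1\pm2\tilde q^{1/2}\Big(\sum_a\cos2\pi\epsilon_a-1\Big)\Big],\qquad \Theta_2\simeq\pi\prod_a\cot\pi\epsilon_a .$$

Define

$$b_i=\prod_a\sqrt{1+(f_i^a)^2},\qquad C=\prod_a\cos\pi\epsilon_a ,$$

so that $\prod_a(f_i^a+f_j^a)=b_ib_j\prod_a\sin\pi\epsilon_a$. The annulus $(i,j)$ then contributes $\Lambda^2k_{ij}/64\pi^6$ to the divergence of $\mathcal F/V_6$, where

$$k_{ij}(f_i,f_j)=b_ib_j\Big[W_{ij}(C-1)+g_ig_j\Big(1+2C-\sum_a\cos2\pi\epsilon_a\Big)\Big]. \tag{16}$$

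As a check, on a torus $I_{ij}=0$, and for a single magnetic field (16) becomes $-2g_ig_jb_ib_j(1-\cos\pi\epsilon)^2$. This has the field dependence of the annulus tadpole in eq. (3.6) of [2].

**Adding the Möbius strip.** At a common value of $l$, the one-loop surfaces are the terms of one quadratic form, evaluated on the sum of the boundary states and the crosscap state [17]. The function $k_{ij}$ is the massless part of this form between two boundaries. The crosscap does not depend on the field. By assumption (iii), its massless part is minus that of the sum of the zero-field boundary states. Since $k_{ij}(0,0)=0$, the total divergence is

$$\mathcal D=\sum_{ij}\big[k_{ij}(f_i,f_j)-k_{ij}(f_i,0)-k_{ij}(0,f_j)\big]. \tag{17}$$

To evaluate it, introduce

$$X^1=f^2f^3\ \ (\text{and cyclic}),\qquad Y=f^1f^2f^3,\qquad c^a=b\cos2\pi\beta^a,\qquad s^a=b\sin2\pi\beta^a ,$$

where superscripts on $f$ label planes. The addition formulae give

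$$b_ib_jC=1-\sum_af_i^af_j^a+\sum_aX_i^aX_j^a-Y_iY_j,\qquad b_ib_j\cos2\pi\epsilon_a=c_i^ac_j^a-s_i^as_j^a . \tag{18}$$

So $k_{ij}$ is a sum of products, and (17) subtracts from each factor its zero-field value.

For any real function $u_i$ write $g(u)=\sum_ig_iu_i$ and $w(u)=\sum_iu_iw_i$. If $u$ is even under $i\to i'$, then $\sum W_{ij}u_iu_j=|w(u)|^2$. If $u$ is odd, this sum is $-|w(u)|^2$ and $g(u)=0$. The functions $f^a,Y,s^a$ are odd, and $X^a,b,c^a$ are even. Therefore, for any constant commuting field,

$$\boxed{\begin{aligned}\mathcal D={}&\sum_a|w(f^a)|^2+|w(Y)|^2+\sum_a|w(X^a)|^2-|w(b-1)|^2\\&+g(b-1)^2+2\sum_ag(X^a)^2-\sum_ag(c^a-1)^2 .\end{aligned}} \tag{19}$$

**Supersymmetric fields.** Under (2) one has $\sum_a\cos2\pi\epsilon_a=4C-1$. With (15), this gives $k_{ij}=I_{ij}\,b_ib_j(C-1)$. Moreover $\prod_a(1+if^a)=b$ is real, so $b=1-\sum_aX^a$ and $Y=\sum_af^a$. Writing $I(u,v)=\sum_{ij}I_{ij}u_iv_j$, we find

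$$\mathcal D=-\sum_aI(f^a,f^a)-I(Y,Y)-2\sum_{a<b}I(X^a,X^b). \tag{20}$$

The divergence is thus a polynomial of degree at most four, with integer coefficients fixed by the indices.

This can be checked in the direct channel. The cotangents in (11) and (13), with $t_0=1/\Lambda^2$ and $t_0=1/4\Lambda^2$ respectively, give (20) plus

$$2\sum_i\Big(\sum_jI_{ij}+8I_i\Big)\sum_aX_i^a .$$

The bracket must vanish. By (8), this is the cancellation of the irreducible $\mathrm{tr}\,F^4$ anomaly, which is known to follow from the tadpole conditions [18]. Also by (8), the form $I$ in the last term of (20) is the coefficient of the reducible quartic anomaly.

**A criterion for finiteness.** Take a field along a generator $Q\ne0$ with eigenvalues $q_i$, so that $f_i^a=\lambda q_ih_a$ with $h\neq0$. Put $\sigma=\sum_ah_a^2$. Then

$$\mathcal D=\lambda^2\sigma\,|w(q)|^2+O(\lambda^4).$$

This term is the exchange of Ramond-Ramond four-forms coupled to $F$. It vanishes exactly when the gauge boson has no Stückelberg mass [2,11]. That is automatic for non-abelian $Q$, which is traceless on each stack of identical branes.

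Suppose now that $w(q)=0$. To leading order,

$$b-1=\tfrac12\lambda^2q^2\sigma,\qquad c^a-1=\lambda^2q^2\big(\tfrac12\sigma-2h_a^2\big).$$

We insert these in (19) and use

$$\sigma^2-4\sum_{a<b}h_a^2h_b^2=\prod_{\pm,\pm}(h_1\pm h_2\pm h_3).$$

The result is

$$\mathcal D=-\lambda^4\Big[\tfrac52\,g(q^2)^2+\tfrac14|w(q^2)|^2\Big]\prod_{\pm,\pm}(h_1\pm h_2\pm h_3)+O(\lambda^6). \tag{21}$$

The square bracket is strictly positive. So in every vacuum, finiteness through fourth order requires both a massless gauge boson and $h_1\pm h_2\pm h_3=0$ for some choice of signs.

For a four-dimensional field, $h_3=0$, these two conditions are also sufficient to all orders. Indeed $f=(f^1,-f^1,0)$ satisfies (2) exactly. Only $X^3$ is non-zero and $Y=0$, so (20) reduces to

$$\mathcal D=2\,|w(f^1)|^2 . \tag{22}$$

This completes statement (B).

## 3 Applications

### 3.1 The $Z_2$ orbifold and smooth K3

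Consider the $U(16)\times U(16)$ model of [3], with a field on the 9-branes. Let $\gamma_i=\pm1$ on the $16$ and $\overline{16}$. Comparing (8) with the massless spectrum gives, for 9-brane labels,

$$I_{ij}=-2\gamma_i\gamma_j,\qquad I_i=2,\qquad \sum_{j\in\text{5-branes}}I_{ij}=-16 .$$

Since $\gamma$ is odd, the last term of (20) vanishes, and

$$\mathcal D=8\sum_a(\mathrm{tr}_{16}f^a)^2+8\Big(\sum_a\mathrm{tr}_{16}f^a\Big)^2 .$$

Hence *every supersymmetric $SU(16)$ field has an ultraviolet-finite one-loop action, to all orders*. This includes fields in all three planes, for instance those whose eigenvalues obey (2) and come in opposite pairs. With $\Phi=B_1B_2B_3\sum_aP(\epsilon_a)$, and $e_r$ the weights of the $16$, the action is

$$\frac{\mathcal F}{V_6}=-\frac1{32\pi^3}\Big[16\sum_r\Phi(e_r)+2\sum_{r<s}\Phi(e_r+e_s)-\sum_{r,s}\Phi(e_r-e_s)\Big].$$

For an example without a free-field description, take type I on a smooth K3, with an instanton bundle that leaves $SO(N)$ unbroken. There are $N-8$ hypermultiplets in the vector representation, and $I_{ij}=2$ within the stack. Eq. (14) holds with

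$$\mathrm{Str}=(N-8)\,\mathrm{tr}_N-\mathrm{tr}_{\rm adj},\qquad \mathcal D=-4\sum_{a<b}\mathrm{tr}_NX^a\;\mathrm{tr}_NX^b .$$

Neither term depends on the metric or on the bundle moduli. Here a generic three-plane field has $\mathcal D\neq0$, and the finite part of (14) refers to the cutoff of section 2.1.

### 3.2 $N=2$ vacua in four dimensions

Compactify the third plane on a torus of area $V_2$, lattice $\Gamma$ and complex structure $U$. Allow Wilson lines $\mathsf a$ in the Cartan subalgebra, and take a self-dual field $B_1=-B_2=B$.

In (9) we let $\epsilon_3\to0$, so that $B_3G(\epsilon_3,t)\to2/\pi t$. The other two terms drop out. The momentum integral $V_2/2\pi^2t$ becomes a lattice sum, and we get

$$\frac{\mathcal F}{V_4}=\frac1{8\pi^2}\,\mathrm{Str}\Big[B^2\int\frac{dt}t\sum_{p\in\mathsf a+\Gamma^*}e^{-\pi tp^2/2}\Big]. \tag{23}$$

Each surface keeps its own cutoff. There are no corrections of higher order in $B$.

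With the indices of section 3.1, (23) is twice the one-loop term of [1], as it should be for two magnetized planes. For $\mathrm{tr}_{16}Q^2=\frac12$ one has $\mathrm{Str}\,Q^2=6$, which gives the running $4\pi^2/g^2=-6\log\mu+\dots$ found there.

Winding states are massive, so the divergence is still (22), and the criterion of section 2.3 applies unchanged. The finite part is the function known from the second-order calculation [9],

$$-\frac1{8\pi^2}\,\mathrm{Str}\,B^2\Big[\log\Big|\frac{\theta_1(z|U)}{\eta(U)}\Big|^2-\frac{2\pi(\mathrm{Im}\,z)^2}{\mathrm{Im}\,U}\Big].$$

Here $z=v-uU$, and $e^{2\pi iu}$, $e^{2\pi iv}$ are the holonomies of the weight around the cycles $1$ and $U$. Charged weights with trivial holonomies need the infrared cutoff.

### 3.3 $N=1$ vacua in four dimensions

For $n=3$ and a self-dual field, $\nu_2=-\nu_1$, so the sum over planes in (7) vanishes. Define

$$\mathcal N(t)=\frac{\phi'(0)}{2\pi i}=\mathrm{Tr}_R\,(-1)^FJ_0\,q^{L_0-3/8}.$$

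Eq. (3) becomes

$$\frac{\mathcal F}{V_4}=-\frac1{32\pi^2}\Big[\sum_{ij}(B_i+B_j)^2\int\frac{dt}t\,\mathcal N_{ij}+\sum_i4B_i^2\int\frac{dt}t\,\mathcal N_i\Big]. \tag{24}$$

The second-order formula of [10] is therefore exact for self-dual fields, in any Calabi-Yau orientifold obeying (i)-(iii). A massless vector multiplet contributes $3$ to $\mathcal N$ and a chiral multiplet $-1$, which gives the usual $\beta$-function.

For non-abelian fields (24) is finite. As in (17), the divergence is a quadratic form in the difference between the magnetized and unmagnetized sums of boundary states. The part of this difference that is linear in the field vanishes, because the field is traceless on each stack. The divergence is thus $O(B^4)$. Since (24) is exactly quadratic, it is zero.

We have not computed the parity-odd action, nor the finite part for non-supersymmetric fields. In the latter case $R(z)$ is no longer elliptic, and the full functions $A_m(t)$ enter.
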